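# Condensation of conditioned random walks and Lévy flights with a general jump distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a reflected random walk whose area and number of returns to the origin (local time) are both fixed, for a general symmetric jump density. We first express the critical line for condensation as a single integral over the Fourier transform of that density. The critical area is finite if and only if the squared tail probability of a jump is integrable, so Lévy flights condense exactly when their index exceeds $1/2$. For Laplace jumps the formula corrects the critical line given earlier. We then prove condensation with both constraints imposed exactly. For light-tailed, stretched exponential and power-law jumps we show that there is a single condensate and find its shape. In the first two cases we locate the finite-size threshold at which it appears. Finally, we obtain the critical density of pair-factorised steady states with a general interaction.

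## 1. Introduction

Large deviation theory describes how a sum of many random variables reaches a value far from its mean [1]. Independent light-tailed variables share the excess among themselves. If their common density $\omega$ is heavy-tailed, one variable typically takes the whole excess, and in the simplest cases [2, 3]

$$P\Big(\sum_{i=1}^N a_i=\sigma N\Big)\approx N\,\omega\big((\sigma-\sigma_c)N\big),\qquad \sigma>\sigma_c, \tag{1}$$

where $\sigma_c$ is the mean of $\omega$. This mechanism produces condensation in mass-transport models with a factorised steady state [3–5]. When the steady state is only pair-factorised, neighbouring masses are correlated and the condensate can spread over many sites [6, 7].

Szavits-Nossan, Evans and Majumdar [8] linked the two situations through the reflected random walk

$$x_t=\max\{0,\;x_{t-1}+\eta_t\}. \tag{2}$$

They fixed the number $N$ of returns to the origin, the duration $T=\mu N$ and the area $A=\sigma N$. For the Laplace jump density they expressed the generating function of an excursion through Bessel functions. From it they obtained a critical line $\sigma_c(\mu)$ and a stretched exponential tail for the effective area distribution of an excursion. They inferred condensation from an equivalence of ensembles, and left general jump distributions as an open problem.

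Several neighbouring problems are now understood. For light-tailed walks with negative drift, Duffy and Meyn [9] found the most likely excursion of large area, and Bazhba *et al* [10] proved a large deviation principle for the total area with the local time left free. Perfilev and Wachtel [11] found the exact tail of the excursion area for integer-valued walks and noted that the non-lattice case was open. Heavy-tailed walks with negative drift are treated in [12].

Sums of independent stretched exponential variables have a first-order transition between Gaussian and condensed fluctuations [2, 13, 14], as do equilibrium droplets [15]. The closest result of this kind is due to Klein, Lagnoux and Petit [16], whose hashing problem amounts to a walk with Poisson jumps and a fixed number of excursions. They obtained the logarithm of the tail probability of the total area, including the transition on the scale $N^{2/3}$. For pair-factorised states, Waclaw *et al* [7] predicted smooth and rectangular condensates using saddle-point and fixed-envelope approximations. To our knowledge, no earlier work gives the critical line for a general jump distribution or proves condensation with both constraints fixed exactly.

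In this paper we do both. If $\hat K$ is the Fourier transform of the jump density, the critical line is

$$\sigma_c(\mu)=\frac{(2\mu-1)^2}{4\pi(\mu-1)}\int_0^\infty\frac{dk}{k^2}\,F\Big(4\mu(\mu-1)\big[1-\hat K(k)\big]\Big),\qquad F(u)=\ln(1+u)-\frac{u}{1+u}. \tag{3}$$

For Laplace jumps this equals $(\mu-1)(2\mu-1)/2$, which replaces the expression in [8]. We prove that (3) is the transition line without assuming any moment of the jumps. For three classes of tails we then determine the size and shape of the condensate.

Section 2 defines the model and computes the mean area of an excursion. Section 3 derives the phase diagram and the properties of the condensate. Section 4 treats pair-factorised steady states, and Section 5 concludes. The longer estimates are proved in the Appendices.

## 2. Reflected random walk with fixed area and local time

The jumps $\eta_t$ are independent with a symmetric density $K$. We write $\hat K(k)=\mathbb E\cos k\eta$ and $\bar K(x)=\mathbb P(\eta>x)$. Throughout, $K$ is bounded and is strictly positive on some interval $(-\eta_0,\eta_0)$. The symbol $\sim$ means that the ratio of the two sides tends to $1$. The letters $C$ and $c'$ denote positive constants that may change from line to line.

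A path of (2) with $x_0=x_T=0$ and $N$ returns consists of $N$ excursions. In terms of the free walk $S_t=\eta_1+\dots+\eta_t$, the duration and area of an excursion are

$$\tau=\min\{t\ge1:S_t\le0\},\qquad a=\sum_{t=1}^{\tau-1}S_t=\sum_{t=1}^{\tau}(\tau-t)\eta_t . \tag{4}$$

Let $f(a,\tau)$ be their joint density. We have $f(a,1)=\delta(a)/2$. For $n\ge2$, integrating over $\eta_1$ first shows that $f(a,n)\le\|K\|_\infty$. As in [8], the partition function is

$$Z_N(A,T)=\sum_{\{\tau_i\}}\int\prod_{i=1}^N da_i\,f(a_i,\tau_i)\;\delta\Big(\sum_i a_i-A\Big)\,\delta_{\sum_i\tau_i,\,T}. \tag{5}$$

Limit statements about the path refer to convergence in probability under the measure that (5) normalises. We also need the generating function and its Sparre Andersen value [17],

$$g(p,z)=\mathbb E\big[z^\tau e^{-pa}\big],\qquad g(0,z)=1-s,\qquad s=\sqrt{1-z}. \tag{6}$$

### 2.1. Explicit calculation of the mean area for a general jump distribution

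For general $K$ the function $g(p,z)$ is not known in closed form. The critical line, however, needs only its first derivative at $p=0$, and this follows from the Wiener–Hopf factorisation. The same factorisation has been used for costs that are additive in the jumps [18]. The area is additive in the positions instead.

Let $0<z<1$, and let $\nu$ be an independent time with $\mathbb P(\nu=n)=(1-z)z^n$. Put $M=\max_{0\le t\le\nu}S_t$, and let $M_1,M_2,\dots$ be independent copies of $M$. We use three classical facts [17, chapters XII and XVIII]. The first is the duality relation

$$\sum_{n\ge0}z^n\,\mathbb P(\tau>n,\;S_n\in dx)=s^{-1}\,\mathbb P(M\in dx). \tag{7}$$

The second is that the pair $(\min_{t\le\nu}S_t,\;S_\nu-\min_{t\le\nu}S_t)$ has the law of $(-M_1,M_2)$. The third is Spitzer's formula

$$\mathbb E M=\sum_{n\ge1}\frac{z^n}{n}\,\mathbb E\,(S_n)_+ . \tag{8}$$

The last two facts hold for any symmetric jump law, with or without atoms.

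We cut the excursion at each time that contributes to $a$. The part before the cut has the weight (7). The part after it starts from a height $x>0$, and its generating function is the probability of reaching $(-\infty,0]$ by time $\nu$, namely $\mathbb P(M\ge x)$. Since the only atom of $M$ is at zero,

$$\mathbb E[a z^\tau]=\frac1s\,\mathbb E[M_1;\,M_1\le M_2]=\frac1{2s}\,\mathbb E\min(M_1,M_2). \tag{9}$$

Suppose first that $\mathbb E|\eta|<\infty$. Because $M_2-M_1$ has the law of $S_\nu$, we have $\mathbb E\min(M_1,M_2)=\mathbb EM-\mathbb E(S_\nu)_+$. We insert (8) together with

$$\mathbb E(S_n)_+=\frac1\pi\int_0^\infty\frac{1-\hat K(k)^n}{k^2}\,dk$$

and sum over $n$. The result is

$$\mathbb E\min(M_1,M_2)=\frac1\pi\int_0^\infty\frac{dk}{k^2}\,F\Big(\frac{z\,[1-\hat K(k)]}{1-z}\Big), \tag{10}$$

with $F$ as in (3).

To remove the moment assumption, let $I=\int_0^\infty\bar K(x)^2dx$ and replace $\eta$ by $\eta\,\mathbf 1(|\eta|\le R)$. As $R\to\infty$, the right side of (10) converges monotonically, because $1-\hat K$ increases with $R$ and $F$ is increasing.

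The minimum on the left converges almost surely. It is bounded by $\sum_{i,j}\min(|\eta_i|,|\eta'_j|)$, where $i$ and $j$ run over the jumps of the two walks. This bound has mean $4I(\mathbb E\nu)^2$, so dominated convergence proves (10) when $I<\infty$.

When $I=\infty$, the inequality $\mathbb P(M>x)\ge z\bar K(x)$ makes the left side infinite. Fatou's lemma then makes the right side infinite too.

Equations (9) and (10) therefore hold for every symmetric density, and they are finite exactly when $I<\infty$. Cutting the excursion at two times gives the second moment in the same way. With $Y=M_1-M_2+M_3$,

$$\mathbb E[a^2z^\tau]=\frac{2}{s^3}\,\mathbb E[M_1Y;\;M_2<M_1,\;Y\le M_4]-\frac1s\,\mathbb E[M_1^2;\;M_1\le M_2]. \tag{11}$$

## 3. Analysis of the partition function and the phase diagram

Following [8], we introduce the tilted excursion law whenever $g(p,z)<\infty$:

$$\omega_{p,z}(a,\tau)=\frac{f(a,\tau)z^\tau e^{-pa}}{g(p,z)},\qquad Z_N(A,T)=g(p,z)^Nz^{-T}e^{pA}\,P_N(A,T). \tag{12}$$

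Here $P_N$ is the joint density of the total area and duration of $N$ independent excursions with law $\omega_{p,z}$. Conditioning these excursions on $(A,T)$ gives the same measure for every choice of $(p,z)$. From now on $\mu>1$ and $T=\lfloor\mu N\rfloor$.

### 3.1. The critical line

At $p=0$ the mean duration is $(1+s)/2s$. Setting it equal to $\mu$ fixes $z=z_0$ and the variance $V$ of $\tau$:

$$s=\frac1{2\mu-1},\qquad z_0=1-s^2,\qquad V=\mu(\mu-1)(2\mu-1). \tag{13}$$

We keep this value of $s$ below and write $\omega=\omega_{0,z_0}$. By (9), the mean area under $\omega$ is

$$\sigma_c(\mu)=\mathbb E_\omega a=\frac{\mathbb E\min(M_1,M_2)}{2s(1-s)}. \tag{14}$$

Combining (10) and (14) gives formula (3), the main result of this paper. It comes with the criterion

$$\sigma_c(\mu)<\infty\quad\Longleftrightarrow\quad\int_0^\infty\bar K(x)^2\,dx<\infty , \tag{15}$$

which does not depend on $\mu$. Section 3.2 proves that $\sigma_c$ is the transition line.

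For Laplace jumps, $K(\eta)=e^{-|\eta|}/2$, one has $\mathbb P(M>x)=(1-s)e^{-sx}$ [8]. Hence

$$\mathbb E[az^\tau]=\frac{(1-s)^2}{4s^2},\qquad \sigma_c(\mu)=\frac{(\mu-1)(2\mu-1)}{2}. \tag{16}$$

Equation (66b) of the arXiv version of [8] gives instead

$$\Big\{12\mu\Big[\ln\frac{\mu}{\mu-1}-\frac2{2\mu-1}\Big]\Big\}^{-1}.$$

The two expressions agree only to leading order at large $\mu$. The discrepancy arises because [8] keeps only the first term of the uniform Airy expansion of the Bessel derivative. At fixed $z<1$ the omitted term has relative order $p$, which is the order that determines $\sigma_c$.

As a check, the first formula in (16) expands as $z^2/16+3z^3/32+\dots$. These coefficients are the first moments of the exact densities $f(a,2)=e^{-2a}/4$ and $f(a,3)=(e^{-a}-e^{-2a})/8$ listed in [8].

For Lévy flights, $\hat K(k)=e^{-|k|^\alpha}$, criterion (15) reads $\alpha>1/2$. The coefficient of $z^n$ in the function $F$ of (10) is $(1-\hat K^n)/n+\hat K^n-\hat K^{n-1}\ge0$. Integrating term by term gives, for $\alpha\ne1$,

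$$\sigma_c(\mu)=\frac{(2\mu-1)^2\,\Gamma(1-1/\alpha)}{4\pi(\mu-1)}\Big[\mathrm{Li}_{1-1/\alpha}(z_0)-s^2\,\mathrm{Li}_{-1/\alpha}(z_0)\Big], \tag{17}$$

where $\mathrm{Li}_r(z)=\sum_{n\ge1}z^n/n^r$. This includes Gaussian jumps at $\alpha=2$. Cauchy jumps have no mean, yet their critical area is finite:

$$\sigma_c(\mu)=\frac{(2\mu-1)^2}{4\pi(\mu-1)}\sum_{n\ge1}n\ln\Big(1+\frac1n\Big)z_0^{\,n+1}. \tag{18}$$

Later we need the variance of the area at fixed total duration. Differentiation with respect to $\ln z$ shows that $\mathrm{Cov}_\omega(a,\tau)/V=\sigma_c'(\mu)$. We therefore define

$$\chi=\mathrm{Var}_\omega\big(a-\sigma_c'\tau\big)=\mathbb E_\omega a^2-\sigma_c^2-V\sigma_c'^2 , \tag{19}$$

which is determined by (11). For Laplace jumps, (11) gives $\mathbb E_\omega a^2=(1-s^2)(5-3s)/16s^5$, so that

$$\chi=\frac{(1-s)(1+s+s^2-s^3)}{16s^5}. \tag{20}$$

### 3.2. Condensation with both constraints imposed exactly

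Let $A=\sigma N$ with $\sigma>0$. We show that

$$\lim_{N\to\infty}\frac1N\ln Z_N=\min_{p,z}h(p,z),\qquad h(p,z)=\ln g(p,z)+p\sigma-\mu\ln z, \tag{21}$$

and that the area held by large excursions satisfies

$$\lim_{R\to\infty}\;\lim_{N\to\infty}\;\frac1N\sum_{i=1}^Na_i\,\mathbf 1(a_i>R)=(\sigma-\sigma_c)_+ . \tag{22}$$

The right side of (22) is zero if $\sigma_c=\infty$. As in [5] for the zero-range process, the key point is that the constraints have a subexponential cost under the right tilted law.

We first locate the minimum of $h$. Consider an excursion that climbs for $n$ steps with jumps in $(\eta_0/2,\eta_0)$ and then descends in the same way. It has probability at least $e^{-Cn}$, duration at most $3n$ and area at least $\eta_0n^2/4$. Hence $g=\infty$ for $p<0$.

Excursions of every duration can also have arbitrarily small area, so $(\sigma,\mu)$ lies in the interior of the convex hull of the support of $f$. As a function of $(p,\ln z)$, $h$ therefore has compact level sets and is strictly convex where finite. It has a unique minimiser $(p_*,z_*)$.

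If $\sigma\ge\sigma_c$, Jensen's inequality gives, for $p\ge0$,

$$h(p,z)-h(0,z_0)=\ln\mathbb E_\omega\big[e^{-p(a-\sigma)}(z/z_0)^{\tau-\mu}\big]\ge p(\sigma-\sigma_c)\ge0 ,$$

so the minimiser is $(0,z_0)$. Conversely, if $p_*=0$ then $z_*=z_0$, and the right derivative $\partial_ph=\sigma-\sigma_c$ must be non-negative. Thus $p_*>0$ whenever $\sigma<\sigma_c$.

For $p>0$, let $\mathsf K_p$ be the operator on $L^2(0,\infty)$ with kernel $e^{-px/2}K(x-y)e^{-py/2}$. Then

$$g(p,z)=\frac z2+\sum_{n\ge0}z^{n+2}\big\langle e^{-px/2}K,\;\mathsf K_p^{\,n}\,e^{-px/2}\bar K\big\rangle . \tag{23}$$

This operator is symmetric, Hilbert–Schmidt, irreducible and norm-continuous in $p$. By the Perron–Frobenius theorem [19], $\|\mathsf K_p\|$ is an eigenvalue with a strictly positive eigenfunction. So $g$ is finite exactly when $z\|\mathsf K_p\|<1$, which is an open condition.

It follows that for $\sigma<\sigma_c$ the minimiser is a stationary point, and $\omega_*=\omega_{p_*,z_*}$ has mean $(\sigma,\mu)$. In both phases, then, the mean area under $\omega_*$ is $\min(\sigma,\sigma_c)$.

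The densities $\omega_*(a,n)$ with $n\ge2$ are uniformly bounded. For $p_*=0$ this follows from $f\le\|K\|_\infty$. For $p_*>0$, integrating over the first position gives $e^{-pa}f(a,n)\le C\|\mathsf K_p\|^{n}$. Consequently $P_N\le CN$ by (A.3), and (12) gives the upper bound in (21).

For the lower bound, we keep only excursions with $a,\tau\le R$ and call the resulting function $h_R$. For large $R$ it is smooth and has compact level sets, so its minimiser defines a tilted law with mean $(\sigma,\mu)$. The local limit theorem (A.1) then gives

$$Z_N\ge c'N^{-1}e^{N\min h_R}.$$

As $R\to\infty$, $h_R$ increases to $h$. The compact sets $\{h_R\le\lim_{R'}\min h_{R'}\}$ are nested and non-empty, so they have a common point. Hence $\min h_R\to\min h$, which proves (21).

In particular, $P_N(A,T)=e^{-o(N)}$ under $\omega_*$. Take any bounded function of $(a,\tau)$, and consider the event that its empirical average differs from its $\omega_*$-mean by more than $\epsilon$. By (A.3) and Hoeffding's inequality, this event contributes at most $CNe^{-c'N}$ to $P_N$. Its conditional probability therefore vanishes. Choosing the function $a\,\mathbf 1(a\le R)$ and letting $R\to\infty$ proves (22).

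### 3.3. Asymptotic behaviour of $\omega(a)$

Equation (22) does not say how many excursions share the excess. To decide this we need the tail of the marginal $\omega(a)=\sum_\tau\omega(a,\tau)$. We consider three classes of jumps:

- **(L)** Light tails: $\Lambda(\theta)=\ln\mathbb Ee^{\theta\eta}$ is finite for some $\theta>0$.
- **(S)** Stretched exponential tails: $-\ln K(x)\sim Bx^\beta$ with $0<\beta<1$.
- **(P)** Power-law tails: $K(x)\sim Bx^{-1-\alpha}$ with $\alpha>1/2$.

The results below are proved in Appendix B. Put $c=-\ln z_0$, and in class (L) define

$$\lambda=\sup\{\theta:\Lambda(\theta)\le c\},\qquad b=\int_{-\lambda}^{\lambda}\big[c-\Lambda(\theta)\big]d\theta . \tag{24}$$

In classes (L) and (S) the tail is a stretched exponential,

$$\ln\mathbb P_\omega(a\ge x)\sim-\kappa x^\gamma, \tag{25}$$

with

$$\text{(L):}\;\;\gamma=\frac12,\;\;\kappa=2\sqrt b;\qquad\qquad\text{(S):}\;\;\gamma=\frac{\beta}{1+\beta},\;\;\kappa=\frac c\gamma\Big(\frac{2B\beta}{c}\Big)^{1-\gamma}. \tag{26}$$

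In class (L), an excursion of large area $a$ has the duration and profile

$$\tau\sim2\lambda\sqrt{a/b},\qquad \frac{S_t}{\sqrt{a/b}}\to c-\Lambda\big(\lambda(1-2t/\tau)\big), \tag{27}$$

uniformly for $t/\tau$ in compact subsets of $(0,1)$. When $\Lambda(\lambda)=c$, this is the Wulff-type shape of [7, 9, 20]. When $\Lambda(\lambda)<c$, the profile has vertical walls at both ends. This happens, for example, for $K\propto e^{-|x|}/(1+x^2)$ and $\mu$ close to $1$.

In class (S) the excursion is a rectangle:

$$\tau\sim(2B\beta/c)^{1-\gamma}a^\gamma,\qquad\max_tS_t\sim a/\tau . \tag{28}$$

The prefactor can also be found if $K(x)\le Ce^{-\theta|x|}$ for some $\theta>\lambda$. We call this subclass **(L+)**. It contains Laplace, Gaussian and bounded jumps for every $\mu$. In it,

$$\omega(a)\sim\frac{q^2}{4\lambda\Lambda'(\lambda)(\mu-1)}\;\frac{b^{1/4}}{\sqrt\pi\,a^{3/4}}\;e^{-2\sqrt{ba}}, \tag{29}$$

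where

$$q=\exp\Big[\frac\lambda\pi\int_0^\infty\frac{\ln[1-z_0\hat K(k)]}{\lambda^2+k^2}\,dk\Big]. \tag{30}$$

For Laplace jumps, $\lambda=s$, $b=4(\operatorname{artanh}s-s)$ and $q=1/\mu$. The first factor in (29) is then $1/2\mu$, and we recover the tail found in [8]. Equation (29) answers the question raised there of whether that form holds for other walks.

For power-law jumps the form is different. In class (P),

$$\omega(a)\sim\frac{2\mu B^2}{\alpha}\,\mathrm{Li}_{-2\alpha}(z_0)\;a^{-1-2\alpha}. \tag{31}$$

A large excursion now has one big jump up and one big jump down, which explains the square in (15). Between them lies a plateau of $w$ sites at height $a/w$. The width $w$ stays finite and random, with limiting law

$$\mathbb P(w)=\frac{w^{2\alpha}z_0^{\,w}}{\mathrm{Li}_{-2\alpha}(z_0)},\qquad w=1,2,\dots \tag{32}$$

### 3.4. Onset and nature of the condensate

We now return to the constrained walk and write $A=\sigma_cN+\Delta$. The results of this section are proved in Appendix C.

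Consider classes (L) and (S). Suppose that $0<\Delta=O(N)$ and

$$\frac{\Delta^{2-\gamma}}{2\kappa\chi N}\to v\in(0,\infty]. \tag{33}$$

Then

$$\ln\frac{Z_N(A,T)}{(1-s)^Nz_0^{-T}}\sim-\kappa\Delta^\gamma\min_{0\le y\le1}\Phi_v(y),\qquad\Phi_v(y)=y^\gamma+v(1-y)^2 . \tag{34}$$

For $v=\infty$ the minimum is $1$ and is attained at $y=1$. The function $\Phi_v$ is the one familiar from independent variables [13–15] and from [16].

The derivative $\Phi_v'$ is convex, so $\Phi_v$ has at most one local minimum other than $y=0$. Also, for $y>0$, $\Phi_v(y)\le\Phi_v(0)$ holds exactly when $v\ge y^{\gamma-1}/(2-y)$. The minimiser $y(v)$ is therefore $0$ for $v<v_c$ and jumps to $y_c$ at $v_c$, where

$$y_c=\frac{2(1-\gamma)}{2-\gamma},\qquad v_c=\Big(1-\frac\gamma2\Big)y_c^{\gamma-1}. \tag{35}$$

The path behaves accordingly:

- The second largest excursion has area $o(\Delta)$.
- For $v\neq v_c$, the largest area divided by $\Delta$ converges to $y(v)$.
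- For $v>v_c$, the largest excursion has the shape (27) or (28).

In particular, for any fixed $\sigma>\sigma_c$ a single excursion carries the whole excess $(\sigma-\sigma_c)N$ to leading order. For every light-tailed walk the condensate first appears at

$$A=\sigma_cN+\tfrac32\,(4b\chi^2)^{1/3}N^{2/3}\,[1+o(1)], \tag{36}$$

and it is born with two thirds of the excess area.

In classes (L+) and (P) we can find the partition function itself. For fixed $\sigma>\sigma_c$ and $\Delta=(\sigma-\sigma_c)N$,

$$Z_N(A,T)\sim(1-s)^Nz_0^{-T}\sqrt{\frac N{2\pi V}}\;\omega(\Delta)\,e^{\Xi}. \tag{37}$$

In class (P) we have $\Xi=0$. There is again a single condensate of area $\Delta+o(N)$, and its width has the law (32). In class (L+),

$$\Xi=\frac{b\chi}{2(\sigma-\sigma_c)}-2\lambda\sigma_c'(\mu)-\frac{2\lambda^2(\sigma-\sigma_c)}{bV}. \tag{38}$$

The estimate (1) thus needs a finite correction for light-tailed walks. The first term in (38) is the usual correction for a tail $e^{-\kappa\sqrt a}$ [2]. The other two arise because the condensate lasts a time of order $\sqrt N$, comparable to the fluctuations of the total duration of the other excursions. They are absent if the duration constraint is treated canonically.

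## 4. Pair-factorised steady states with a general interaction

Consider non-negative integer masses on a ring of $L$ sites, with total mass $\lfloor\rho L\rfloor$ and weight

$$\prod_{i=1}^LK(m_{i+1}-m_i)\,e^{U\delta_{m_i,0}},\qquad U>0. \tag{39}$$

In this section $K$ is any symmetric probability distribution on the integers with $K(0),K(1)>0$. The mapping to the reflected walk in [8] is special to $K\propto e^{-J|x|}$. We therefore cut the ring directly at its empty sites, so that an excursion stays positive and returns exactly to zero.

Define

$$\Pi_x(z)=\sum_{n\ge1}\frac{z^n}n\,\mathbb P(S_n=x)=-\frac1{2\pi}\int_{-\pi}^{\pi}\cos(kx)\ln[1-z\hat K(k)]\,dk, \tag{40}$$

and let $u(x)=\sum_{n\ge0}z^n\,\mathbb P(S_1,\dots,S_n>0,\,S_n=x)$. The lattice factorisation [21, section 17] states that the excursion duration has generating function $1-e^{-\Pi_0}$, and that

$$\sum_{x\ge0}u(x)y^x=\exp\sum_{x\ge1}\Pi_xy^x .$$

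Differentiating in $y$ gives $xu(x)=\sum_{j\ge1}j\Pi_ju(x-j)$. Taking the squared modulus at $y=e^{ik}$ and comparing with $1/(1-z\hat K)$ gives $\sum_xu(x)u(x+j)=e^{-\Pi_0}z\Pi_j'$ for $j\ge1$.

By time reversal, the visits of an excursion to height $x$ have total weight $u(x)^2$. The weighted area is therefore

$$\sum_xx\,u(x)^2=ze^{-\Pi_0}\sum_{j\ge1}j\,\Pi_j\Pi_j',$$

while the weighted duration is $ze^{-\Pi_0}\Pi_0'$.

Assume that $e^U(1-e^{-\Pi_0(z_0)})=1$ has a root $z_0<1$, so that the interface is pinned. The excursion weights multiplied by $e^Uz_0^\tau$ then form a probability law. Its mean area per unit duration is

$$\rho_c=\frac{1}{\Pi_0'(z_0)}\sum_{x\ge1}x\,\Pi_x(z_0)\,\Pi_x'(z_0). \tag{41}$$

This is the grand canonical critical density of [6, 7], now in explicit form for every $K$. For $K\propto e^{-J|x|}$ one finds $\Pi_x=(y^x-e^{-Jx})/x$ and $\Pi_0=J+\ln y$, where $y=y(z)$ and $y(z_0)=e^{-J}/(1-e^{-U})$. Hence

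$$\rho_c=\frac{y^2}{1-y^2}-\frac{ye^{-J}}{1-ye^{-J}}, \tag{42}$$

which agrees with equation (26) of [7].

Condensation above $\rho_c$ follows without assuming an equivalence of ensembles. Configurations with no empty site have total weight at most $\rho L$. The remaining ones have total weight

$$z_0^{-L}\sum_N\frac LN\,P_N(\lfloor\rho L\rfloor,L).$$

Let $\mu$ be the mean duration of an excursion, and suppose that $\rho\ge\rho_c$. The point $(\rho\mu,\mu)$ lies in the interior of the convex hull of the support of $(a,\tau)$, and the differences of support points generate $\mathbb Z^2$. The Jensen and truncation arguments of Section 3.2 therefore apply, with the lattice local limit theorem in place of (A.1). They give $P_N=e^{-o(L)}$ for $N=\lfloor L/\mu\rfloor$.

Since $\tau$ has an exponential tail, values of $N/L$ away from $1/\mu$ are negligible. Hoeffding's inequality then shows that excursions of area at most $R$ carry a mass $\mathbb E[a;a\le R]/\mu$ per site. This tends to $\rho_c$ as $R\to\infty$, so the excess $\rho-\rho_c$ lies in excursions of diverging area.

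## 5. Conclusions

We have found the phase diagram of the reflected walk with fixed area and local time for every symmetric jump density that is bounded and positive near the origin. The critical line is (3), and a transition exists exactly under condition (15). We have proved this for the measure in which both constraints hold exactly.

The form of the condensate depends on the tail of the jumps. It is a droplet of width $N^{1/2}$ for light tails, a rectangle of width $N^{\beta/(1+\beta)}$ for stretched exponential tails, and a plateau of finite random width for power laws. In the first two cases it appears discontinuously, at an excess area of order $N^{1/(2-\gamma)}$.

Several questions remain open. We have shown that the condensate is unique only in the three classes of Section 3.3. We have not resolved the coexistence of fluid and condensed states at $v=v_c$. For pair-factorised steady states we have obtained the critical density and the escape of the excess mass, but we have not carried over the finer results of Section 3.4.

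## Appendix A. Local estimates for sums of excursions

The excursion laws in this appendix consist of an atom of weight $w_0<1$ at $(0,1)$ and uniformly bounded densities for $\tau\ge2$. The durations $1$ and $2$ both have positive probability.

### A.1. Local limit theorem

Suppose that the law has mean $\mathbf m$ and finite covariance matrix $\Sigma$. Let $\varphi_\Sigma$ be the centred Gaussian density with this covariance, and put $\mathbf d=(A,T)-N\mathbf m$. Then, uniformly in $A>0$ and $T$,

$$NP_N(A,T)=\varphi_\Sigma\big(\mathbf d/\sqrt N\big)+o(1). \tag{A.1}$$

Only the atom requires a change to the usual Fourier proof [22]. Write the characteristic function as $w_0e^{i\vartheta}+\psi(k,\vartheta)$, where $\psi\in L^2(\mathbb R\times[-\pi,\pi])$.

In its $N$th power, the terms of degree $0$ and $1$ in $\psi$ contribute at most $CNw_0^{N-1}$ to $P_N$. The remainder is bounded by $N^2|\psi|^2(w_0+|\psi|)^{N-2}$, so it can be inverted pointwise. By the Riemann–Lebesgue lemma, large $|k|$ makes an exponentially small contribution.

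For bounded $k$, the characteristic function has modulus less than $1$ except at the origin. Expanding around the origin gives (A.1).

### A.2. A lower bound for moderate deviations

Let $\|\mathbf d\|^2=\mathbf d^{\mathsf T}\Sigma^{-1}\mathbf d$. If $\mathbf d=o(N)$, then for every $\epsilon>0$,

$$-\ln P_N(A,T)\le(1+\epsilon)\frac{\|\mathbf d\|^2}{2N}+O(\ln N). \tag{A.2}$$

To see this, fix a large number $u$ and put $k=\max(1,\lceil\|\mathbf d\|^2/u^2N\rceil)$. Divide the excursions into $k$ blocks of size $m$ or $m+1$, where $m=\lfloor N/k\rfloor\to\infty$. For each $j<k$, require the centred sum of the first $j$ blocks to lie within distance $\sqrt m$ of $j\mathbf d/k$.

Each block then has a centred sum of norm at most $(u+3)\sqrt m$. By (A.1), its density there is at least $c'm^{-1}e^{-(u+3)^2/2}$. Each of the $k-1$ allowed regions has measure at least $c'm$. Thus

$$P_N\ge m^{-1}\big[c'e^{-(u+3)^2/2}\big]^k,$$

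with $c'$ independent of $u$. Taking $u$ large gives (A.2).

### A.3. Removing the constraints

Let $P_N(A,T;\mathcal E)$ be the contribution to $P_N$ of a permutation-invariant event $\mathcal E$. Since $A>0$, some excursion has $\tau\ge2$. Integrating both constraints against its bounded density gives

$$P_N(A,T;\mathcal E)\le CN\,\mathbb P(\mathcal E'). \tag{A.3}$$

Here $\mathcal E'$ is the event that $N-1$ independent excursions can be completed by one more to a configuration in $\mathcal E$ that satisfies the constraints.

Finally, let $T'$ be the total duration of $N-1$ independent excursions with law $\omega$, and divide them into two halves. By the lattice local limit theorem [22], the duration of either half takes any given value with probability at most $CN^{-1/2}$. Suppose that $\mathcal E$ forces at least one half into an event of probability at most $\varepsilon_N$. Conditioning on that half gives

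$$\sup_t\mathbb P(\mathcal E,\;T'=t)\le C\varepsilon_NN^{-1/2}. \tag{A.4}$$

## Appendix B. A single excursion of large area

In classes (L) and (S) we prove the upper bound in (25) and two further estimates. For every $\epsilon>0$ there is an $\epsilon'>0$ such that, for large $x$,

$$\mathbb P_\omega\big(|a-x|+\tau\le\epsilon x^{(1+\gamma)/2}\big)\ge e^{-(\kappa+\epsilon)x^\gamma}, \tag{B.1}$$

$$\mathbb P_\omega\big(a\ge x,\ \text{the shape is wrong by more than }\epsilon\big)\le e^{-(\kappa+\epsilon')x^\gamma}. \tag{B.2}$$

The shape in (B.2) is (27), for $\epsilon\le t/\tau\le1-\epsilon$, or (28). Estimate (B.1) contains the lower bound in (25). We call an event *negligible* if it obeys a bound of the form (B.2).

### B.1. Light tails

We use the inhomogeneous tilting of [11, 20]. For given $n$, put $\ell=n/2\lambda$ and $\theta_t=(\frac{n+1}2-t)/\ell$. Let $\mathbb Q_n$ make the jumps independent with densities $K(\eta)e^{\theta_t\eta-\Lambda(\theta_t)}$.

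On $\{\tau=n\}$, equation (4) gives $\sum_t\theta_t\eta_t=a/\ell-\theta_1S_n$. Therefore

$$z_0^n\,\mathbb P(\tau=n,\mathcal E)=e^{-\sum_t[c-\Lambda(\theta_t)]}\;\mathbb E_{\mathbb Q_n}\big[e^{-a/\ell+\theta_1S_n};\,\tau=n,\,\mathcal E\big]. \tag{B.3}$$

The $\theta_t$ are the midpoints of $n$ equal subintervals of $[-\lambda,\lambda]$. Since $c-\Lambda$ is concave, the sum in the exponent is at least $b\ell$. Using $S_n\le0$, we obtain

$$\mathbb P_\omega(\tau=n,\,a\ge x,\,\mathcal E)\le C\,e^{-x/\ell-b\ell}\,\mathbb Q_n(\mathcal E). \tag{B.4}$$

Summing over $n$ proves the upper bound in (25).

For (B.2), fix a small $\epsilon_1$. By (B.4), it is negligible that $a>(1+\epsilon_1)x$, or that $\ell/\sqrt{x/b}$ differs from $1$ by more than $\epsilon_1$. Doob's inequality and $\Lambda(\lambda)\le c$ give $z_0^n\,\mathbb P(\max_{t\le n}S_t>y)\le e^{-\lambda y}$. Heights above $C\ell$ are thus negligible, with $C$ independent of $\epsilon_1$.

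For $\epsilon_1\le t/n\le1-\epsilon_1$, the jumps have uniformly bounded exponential moments under $\mathbb Q_n$. Outside an event of $\mathbb Q_n$-probability $e^{-c'n}$, which is negligible by (B.4), we therefore have

$$\big|S_t-S_{\lfloor n/2\rfloor}+\ell\Lambda(\theta_t)\big|\le\epsilon_1\ell$$

for all these $t$. We sum over $t$ and compare with $a=\ell^2[b+O(\epsilon_1)]$. This gives $S_{\lfloor n/2\rfloor}=\ell[c+O(\epsilon_1)]$, and (B.2) follows.

For (B.1), let $\Lambda_R(\theta)=\ln\mathbb E[e^{\theta\eta};|\eta|\le R]$, and define $\lambda_R$ and $b_R$ from it as in (24). Then $b_R\downarrow b$ as $R\to\infty$. We build an excursion in three stages.

1. Take $\lceil x^{1/3}\rceil$ jumps in $(\eta_0/2,\eta_0)$, reaching a height $y$ of order $x^{1/3}$.
2. Choose $\ell$ so that $b_R\ell^2+2\lambda_R\ell y=x$. Take $\lfloor2\lambda_R\ell\rfloor$ jumps restricted to $[-R,R]$, and tilt them by $\theta_t=\lambda_R-t/\ell$.
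3. Return to the origin with jumps in $(-\eta_0,-\eta_0/2)$.

In the second stage the mean path is $y+\ell[c-\Lambda_R(\theta_t)]+O(1)$, and its area is $x+O(\ell)$. By Kolmogorov's and Chebyshev's inequalities, with probability tending to $1$ the path stays within $x^{0.3}$ of its mean and $\sum_t\theta_t\eta_t=b_R\ell+o(\ell)$. In particular, it stays positive. By the central limit theorem, its area lies within $\epsilon x^{3/4}/2$ of $x$ with probability bounded away from zero.

The first and third stages add an area $O(x^{2/3})$ and cost a factor $e^{-O(x^{1/3})}$. Undoing the tilt gives a total weight $e^{-2b_R\ell[1+o(1)]}$, where $b_R\ell\sim\sqrt{b_Rx}$. Taking $R$ large proves (B.1).

### B.2. The prefactor in class (L+)

We carry the method of [11] over to densities. Now $\Lambda(\lambda)=c$, and the midpoint sum in (B.3) equals $b\ell+O(1/n)$. Put

$$D=\Lambda'(\lambda),\qquad W=\lambda^2D-b,\qquad Y_n=\sum_t\theta_t\eta_t .$$

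Under $\mathbb Q_n$ the pair $(S_n,Y_n)$ has mean $(0,\,b\ell+O(1/n))$ and zero covariance. Its variances are asymptotic to $2D\ell$ and $2W\ell$.

The tilted densities are uniformly bounded and form a compact family with exponential tails. Their characteristic functions are therefore bounded by $e^{-c'\min(k^2,1)}$. Consider the contribution to $(S_n,Y_n)$ of any block of at least $n/4$ consecutive jumps. Its characteristic function is a product of factors evaluated at $k_1+k_2\theta_t$.

Four factors with well separated $\theta_t$ have an integrable product, by the Cauchy–Schwarz inequality and Plancherel's theorem. The other factors give $e^{-c'n\min(k_1^2+k_2^2,1)}$. Fourier inversion shows that such a block has a joint density at most $C/n$ and obeys a uniform local central limit theorem. Since $a=\ell(Y_n+\theta_1S_n)$, the corresponding density of $(S_n,a)$ is at most $C/n^2$.

In (B.3) we next drop the condition $S_t>0$ for $J<t<n-J$. This changes the density by at most $Cn^{-2}e^{-c'J}e^{-x/\ell-b\ell}$, for the following reasons.

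- For $t\le n/2$ the mean of $S_t$ is at least $c't$, so $\mathbb E_{\mathbb Q_n}e^{-\epsilon S_t}\le e^{-c't}$ for small $\epsilon$. The second half of the jumps supplies the density bound.
- For $t>n/2$, on $\{S_t\le0,S_n\le0\}$ we have $e^{\theta_1S_n}\le e^{\theta_1S_n/2}e^{-\epsilon(S_t-S_n)}$. The same argument then applies with time reversed.

We condition on the first and last $J$ jumps and apply the local limit theorem to the rest. Letting $n\to\infty$ and then $J\to\infty$ gives, uniformly in $x$,

$$\omega(x,n)=\frac{e^{-x/\ell-b\ell}}{4\pi(1-s)\sqrt{DW}\,\ell^2}\Big[q\,\tilde q\;e^{-(x/\ell-b\ell)^2/4W\ell}+o(1)\Big]. \tag{B.5}$$

The two boundary factors are

$$q=\mathbb P_\lambda(\underline S>0),\qquad\tilde q=\int_0^\infty e^{-\lambda y}\,\mathbb P_\lambda(\underline S>y)\,dy .$$

Here $\underline S=\min_{t\ge1}S_t$, and $\mathbb P_\lambda$ is the law of the walk with all jumps tilted by $\lambda$.

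The identity $q=\exp[-\sum_nn^{-1}\mathbb P_\lambda(S_n\le0)]$ [17] becomes (30) in Fourier variables. To find $\tilde q$, split the walk at its minimum and reverse the first part. For $y>0$ this gives $\mathbb P_\lambda(\underline S\in dy)=q\,\mathbb P_\lambda(H\in dy)$, where $H$ is the first ascending ladder height. Undoing the tilt and using (6) gives $\mathbb E_\lambda e^{-\lambda H}=1-s$. Hence $\tilde q=qs/\lambda$.

Finally we sum (B.5) over $n=2\lambda\ell$ by Laplace's method. With $\ell_*=\sqrt{x/b}$, the exponent near $\ell_*$ is

$$-2\sqrt{bx}-\frac{b\lambda^2D}{W\ell_*}(\ell-\ell_*)^2 .$$

The sum is asymptotic to

$$\frac{q\tilde q\;\ell_*^{-3/2}}{2D(1-s)\sqrt{\pi b}}\;e^{-2\sqrt{bx}} .$$

Since $s/(1-s)=1/[2(\mu-1)]$, this is (29).

### B.3. Stretched exponential tails

Given $\epsilon$, choose $R$ so that $\mathbb E\exp[(B-\epsilon)(|\eta|-R)_+^\beta]\le e^\epsilon$. An excursion of duration $n$ that reaches height $y$ must both rise and fall by at least $y$. By subadditivity of $x^\beta$,

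$$\sum_t(|\eta_t|-R)_+^\beta\ge2(y-Rn)_+^\beta .$$

Chebyshev's inequality then gives

$$\mathbb P_\omega\big(\tau=n,\;\max_tS_t\ge y\big)\le C\exp\big[-(c-\epsilon)n-2(B-\epsilon)(y-Rn)_+^\beta\big]. \tag{B.6}$$

Durations above $Cx^\gamma$ are negligible. For the others, $a\ge x$ forces the height to be at least $x/n$, and $Rn=o(x/n)$ because $\gamma<1/2$.

The cost $cn+2B(x/n)^\beta$ has a unique minimum $\kappa x^\gamma$, attained at the duration in (28). This proves the upper bound in (25). A different duration, or a height above $(1+\epsilon)x/n$, has a strictly larger cost, which proves (B.2).

For (B.1), let $n$ be the optimal duration rounded to an integer. Take a first jump in $[x/n,x/n+1]$. Follow it by $n-1$ jumps whose partial sums stay within $n^{1/2}\ln n$ of zero, which has probability tending to $1$. End with a jump below $-x/n-n-1$. The weight is $e^{-\kappa x^\gamma[1+o(1)]}$, and the area is $x+O(n^{3/2}\ln n)=x+o(x^{(1+\gamma)/2})$.

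### B.4. Power-law tails

An excursion of duration $n$ and area $a$ reaches height $a/n$. It therefore has jumps $\eta_i\ge a/n^2$ and $\eta_j\le-a/n^2$ with $i<j$. Integrating the area constraint against $\eta_i$ and summing over $i$ and $j$ gives

$$f(a,n)\le Cn^{4+4\alpha}a^{-1-2\alpha}. \tag{B.7}$$

Now fix $n$ and let $a\to\infty$. Requiring some third jump to exceed $R$ in modulus multiplies the bound (B.7) by at most $2n\bar K(R)$. We may therefore assume that all other jumps are bounded by $R$, and let $R\to\infty$ at the end.

If $j<n$, then $|S_n|\le R$. Together with the area constraint, this confines $\eta_j$ to a bounded interval around $-a/(j-i)$. The contribution is then only $O(a^{-2-2\alpha})$.

If $j=n$, put $w=n-i$. Then $\eta_i=a/w+O(1)$, and the last jump must lie below $-a/w+O(1)$. The first $i-1$ steps need only stay positive. The contribution is asymptotic to $\mathbb P(\tau>i-1)\,w^{-1}K(a/w)\bar K(a/w)$. Hence

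$$f(a,n)\sim\frac{B^2}{\alpha}\,a^{-1-2\alpha}\sum_{w=1}^{n-1}w^{2\alpha}\,\mathbb P(\tau>n-1-w). \tag{B.8}$$

We multiply by $z_0^n/(1-s)$ and sum over $n$, using (B.7) for domination. The identities $\sum_{m\ge0}z_0^m\,\mathbb P(\tau>m)=1/s$ and $z_0/[s(1-s)]=2\mu$ then give (31) and (32).

## Appendix C. Asymptotics of the partition function

Throughout this appendix $P_N$ refers to $\omega$, so that $Z_N=(1-s)^Nz_0^{-T}P_N$. The arguments adapt the truncation method of [2, 14, 16] to two exact constraints.

### C.1. Classes (L) and (S)

For the lower bound in (34), let $y$ minimise $\Phi_v$. If $y>0$, give one excursion the area $x=y\Delta$ within the tolerance of (B.1). The other excursions must then deviate from their mean by

$$\mathbf d=\big((1-y)\Delta,\,0\big)+O\big(\epsilon\Delta^{(1+\gamma)/2}\big)=o(N).$$

Since $(\Sigma^{-1})_{11}=1/\chi$ and $\Delta=O(N)$, estimates (A.2) and (B.1) give

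$$-\ln P_N\le\kappa\Delta^\gamma\,[\Phi_v(y)+O(\epsilon)].$$

If $y=0$, we apply (A.2) directly. In all cases $P_N\ge e^{-\kappa\Delta^\gamma[1+o(1)]}$. Powers of $N$ are irrelevant on this scale.

For the upper bound, take $v$ finite at first. Define

$$\xi=a-\sigma_c-\sigma_c'(\tau-\mu),$$

which has mean $0$ and variance $\chi$. Apart from a weight $CNe^{-c'N}$, some excursion has $\tau=2$ and $a\le1$. We use it to remove the constraints as in (A.3). The remaining excursions are then independent, and we need them to satisfy $\sum_i\xi_i=\Delta+O(1)$.

Call an excursion *large* if $a>\epsilon\Delta$. Discarding a weight at most $e^{-2\kappa\Delta^\gamma}$, we may assume that all durations are at most $C\Delta^\gamma$ and that the number of large excursions is bounded by a constant depending on $\epsilon$. Large excursions then have $\xi=a+o(\Delta)$, and the others have $\xi\le2\epsilon\Delta$.

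Let $\theta=t\Delta^{\gamma-1}$, where $t\ge0$ and $t(2\epsilon)^{1-\gamma}\le\kappa/2$. On $\{\xi\le2\epsilon\Delta\}$ we have $\theta\xi_+\le\kappa\xi_+^\gamma/2$. Moreover $\mathbb E_\omega[|\xi|^3e^{\kappa\xi_+^\gamma/2}]<\infty$, by (25) and the exponential tail of $\tau$. Taylor's formula therefore gives

$$\mathbb E_\omega\big[e^{\theta\xi};\;\xi\le2\epsilon\Delta\big]\le1+\tfrac12\chi\theta^2+C\theta^3 . \tag{C.1}$$

Fix the labels of the large excursions, and fix their areas $y_i\Delta$ to within unit intervals. There are polynomially many such choices. Put $y=\sum_iy_i$.

The other excursions must supply $\sum\xi\ge[1-y-o(1)]\Delta$. We apply Chebyshev's inequality with (C.1) and $t=2\kappa v(1-y)_+$, which is allowed when $\epsilon$ is small. Together with (25), this bounds the weight of each choice by

$$\exp\Big\{-\kappa\Delta^\gamma\,[1-o(1)]\Big[\sum_iy_i^\gamma+v(1-y)_+^2\Big]\Big\}. \tag{C.2}$$

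Since $\sum_iy_i^\gamma\ge y^\gamma$, this matches the lower bound and proves (34).

Now fix $\epsilon_0>0$. The cost in (C.2) exceeds its minimum by a fixed positive amount in each of the following cases.

- The total $y$ differs from every minimiser by more than $\epsilon_0$.
- We have $y-\max_iy_i\ge\epsilon_0$. The $y_i$ can then be split into two groups, each with total at least $\epsilon_0/3$. It follows that $\sum_iy_i^\gamma\ge y^\gamma+(2-2^\gamma)(\epsilon_0/3)^\gamma$.
- An excursion with $y_i\ge\epsilon_0$ has the wrong shape. In this case (B.2) replaces (25) for that excursion.

Each of these events has vanishing conditional probability, which proves the statements about the path in Section 3.4.

If $v=\infty$, the bound (C.2) holds with any finite number $v'$ in place of $v$, once $\epsilon$ is small enough. As $v'\to\infty$, the minimum of $\Phi_{v'}$ and its minimiser both tend to $1$. The three gaps stay bounded away from zero, so the same conclusions follow.

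### C.2. Exact asymptotics in classes (L+) and (P)

Let $\Delta=(\sigma-\sigma_c)N$, and single out the largest excursion. Denote the total area of the others by $\sigma_cN+X$, their total duration by $T'$ and their largest area by $a'$. Then

$$P_N(A,T)=N\sum_n\mathbb E_\omega\big[\omega(\Delta-X,n);\;T'=T-n,\;a'<\Delta-X\big]. \tag{C.3}$$

*Class (L+).* By Section C.1, we may restrict (C.3) to $|X|\le\epsilon N$ and $a'\le\epsilon N$. Equation (B.5) gives $\omega(x,n)\le Cn^{-2}e^{-x/\ell-b\ell}$, and this bound is monotone in $x$. On the interval $j\sqrt N\le X<(j+1)\sqrt N$ we therefore have

$$\sum_n\sup_X\omega(\Delta-X,n)\le C\,\omega(\Delta)\,e^{C_1|j|},$$

where $C_1$ does not depend on $\epsilon$.

The proof of (C.1) also applies to $\pm(a-\sigma_c)$, with $\theta$ of order $N^{-1/2}$. We combine it with (A.4). For small $\epsilon$, the probability that $X$ lies in this interval, that $a'\le\epsilon N$ and that $T'=T-n$ is at most $CN^{-1/2}e^{-(C_1+1)|j|}$. Hence the range $|X|>R\sqrt N$ contributes only $O(e^{-R})$ relative to $\sqrt N\,\omega(\Delta)$.

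For $X=x\sqrt N$ with $x$ bounded, the restriction on $a'$ can be dropped, by (25). Equation (29) gives

$$\omega(\Delta-X)\sim\omega(\Delta)\,e^{tx},\qquad t=\sqrt{b/(\sigma-\sigma_c)} .$$

By (B.5), the sum over $n$ concentrates at $n=2\lambda\sqrt N/t+o(\sqrt N)$. The local limit theorem (A.1) now yields

$$P_N\sim\sqrt N\,\omega(\Delta)\int dx\;e^{tx}\,\varphi_\Sigma(x,-2\lambda/t).$$

Given its second coordinate, the Gaussian variable $x$ has mean $-2\lambda\sigma_c'/t$ and variance $\chi$. The integral is therefore $(2\pi V)^{-1/2}e^{\Xi}$, which proves (37) and (38).

*Class (P).* We first discard configurations in which every area is at most $\epsilon N$. For independent variables $0\le Y_i\le y$, the Fuk–Nagaev inequality [23] gives

$$\mathbb P\Big(\sum_i(Y_i-\mathbb EY_i)\ge x\Big)\le\Big(\frac{e\sum_i\mathbb EY_i^2}{xy}\Big)^{x/y}.$$

We apply it after (A.3), with $Y_i=a_i\mathbf 1(a_i\le\epsilon N)$, $y=\epsilon N$ and $x=\Delta/2$. By (31), $\mathbb E_\omega a^{1+\alpha'}<\infty$ for some $0<\alpha'<1$, so $\mathbb EY_i^2\le CN^{1-\alpha'}$. For small $\epsilon$, the resulting bound is smaller than any prescribed power of $N$.

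In the rest of (C.3), estimate (B.7) gives $\omega(\Delta-X,n)\le Cn^{4+4\alpha}z_0^nN^{-1-2\alpha}$. By the law of large numbers and (A.4), the event that $|X|>\epsilon'N$ or $a'>\epsilon'N$, together with $T'=T-n$, has probability $o(N^{-1/2})$ uniformly in $n$.

On the complementary event, (B.8) allows us to replace $\Delta-X$ by $\Delta$, with relative error $O(\epsilon')+o(1)$. For each fixed $n$, the lattice local limit theorem gives $\mathbb P(T'=T-n)\sim(2\pi VN)^{-1/2}$. Dominated convergence in $n$, followed by $\epsilon'\to0$, proves (37) with $\Xi=0$.

The same argument applies separately to each plateau width $w$ in (B.8). This gives the law (32) for the condensate.
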